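\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Veff}{V_{\mathrm{eff}}}

\title{A short proof of the scaling asymptotics\\ of equivariant Szeg\H{o} kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Consider a connected complex projective manifold $(M,J)$ of dimension $n$, polarized by a
Hermitian holomorphic line bundle $L$ of curvature $-2i\omega$, with $\omega$ a K\"ahler form.
We write $H$ for the Hermitian product on $TM$ that is linear in its first argument and has
$\Im H=-\omega$. Assume that a compact connected Lie group $G$ acts holomorphically on $M$,
with a unitary holomorphic lift to $L$.

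The group then acts on the unit circle bundle $\pi:X\to M$ of $L^*$, commuting with the
structure circle action and preserving the connection form $\alpha$. We denote by
$\mu_\gamma$ the action of $\gamma\in G$ on either space, and by $\xi_M$, $\xi_X$ the vector
fields generated by $\xi\in\mathfrak g$. The components of the moment map
$\Phi:M\to\mathfrak g^*$ satisfy
\begin{equation}\label{eq:moment}
\Phi^\xi\circ\pi=-\alpha(\xi_X),\qquad d\Phi^\xi=2\,\omega(\xi_M,\cdot).
\end{equation}

Sections of $L^{\otimes k}$ may be regarded as functions on $X$ with
$f(e^{i\theta}y)=e^{ik\theta}f(y)$. Give $X$ the volume form
$\frac1{2\pi}\,\alpha\wedge\pi^*\omega^n/n!$, and let $\Pi_k$ be the kernel of the orthogonal
projector of $L^2(X)$ onto $H^0(M,L^{\otimes k})$. For an irreducible representation
$V_\varpi$ of $G$, with character $\chi_\varpi$, let $\Pi_{\varpi,k}$ be the kernel of the
projector onto the $\varpi$-isotypical part of $H^0(M,L^{\otimes k})$. Our subject is the
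behaviour of $\Pi_{\varpi,k}$ near $\Phi^{-1}(0)$, for fixed $\varpi$ and large $k$.

Fix $x\in X$ and put $m=\pi(x)$. For small $w\in T_mM$, let $x+w$ be the point with
coordinates $(w,0)$ in a Heisenberg chart centered at $x$ (see \S\ref{sec:prelim}). By
\cite{bsz} and \cite{sz}, the rescaled kernel $\Pi_k(x+w/\sqrt k,\,x+v/\sqrt k)$ has an
expansion with leading term $(k/\pi)^n\,e^{\psi_2(w,v)}$, where
$$
\psi_2(w,v)=H(w,v)-\tfrac12\|w\|^2-\tfrac12\|v\|^2 .
$$
Paoletti \cite{pao} found the equivariant counterpart, which requires some notation.

Suppose that $\Phi(m)=0$. Let $W\subseteq T_mM$ be the tangent space to the orbit $G\cdot m$,
let $d=\dim W$, and let $\Veff(x)$ be the Riemannian volume of this orbit (equal to $1$ if
$d=0$). Since $\Phi$ vanishes on the orbit, (\ref{eq:moment}) shows that $W$ is isotropic.
Hence there is an orthogonal splitting into vertical, transverse and horizontal parts,
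$$
T_mM=W\oplus JW\oplus(W\oplus JW)^\perp,\qquad
w=w_{\mathrm v}+w_{\mathrm t}+w_{\mathrm h}.
$$
We set
$$
\Gamma(w,v)=\psi_2(w_{\mathrm h},v_{\mathrm h})-\|w_{\mathrm t}\|^2-\|v_{\mathrm t}\|^2
+i\big[\omega(w_{\mathrm v},w_{\mathrm t})-\omega(v_{\mathrm v},v_{\mathrm t})\big].
$$
An element $g$ of the stabilizer $G_m$ acts on the fibre over $m$ by a scalar $h_g\in S^1$, so
that $\mu_g(x)=h_g\,x$. It acts on $T_mM$ by a unitary map $w\mapsto gw$, which preserves the
splitting. All Haar measures will have total mass one.

If $0$ is a regular value of $\Phi$, then $G_m$ is finite and $d=\dim G$. Under this
hypothesis, Theorem 1 of \cite{pao} states that
\begin{equation}\label{eq:paoletti}
\Pi_{\varpi,k}\Big(x+\frac w{\sqrt k},x+\frac v{\sqrt k}\Big)\sim
\Big(\frac k\pi\Big)^{n-d/2}A_{\varpi,k}(x)\,e^{\Gamma(w,v)}
\Big(1+\sum_{j\ge1}a_{\varpi j}(x,w,v)\,k^{-j/2}\Big),
\end{equation}
with $a_{\varpi j}$ polynomial in $(w,v)$ and
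$$
A_{\varpi,k}(x)=\frac{2^{d/2}\dim V_\varpi}{\Veff(x)}\cdot\frac1{|G_m|}
\sum_{g\in G_m}\chi_\varpi(g)\,h_g^k .
$$
This formula needs one correction. When $G_m$ acts nontrivially on $T_mM$ it can fail
(Example \ref{ex:isotropy}), because the exponential depends on $g$ and must stay inside the
sum. The correction is not new: the rotated vectors occur in the proof in \cite{pao}, and they
are retained in later statements such as \cite[Theorem 1]{pao-torus} and
\cite[Theorem 1.1]{gal}.

We shall give a short proof of the complete expansion in its correct form. The regularity of
the value $0$ will not be needed.

\begin{thm}\label{thm:main}
Let $x\in X$ and $m=\pi(x)$, with $\Phi(m)=0$. Fix $\varpi$ and any Heisenberg chart centered
at $x$. There are $\delta>0$ and polynomials $a_j(g;w,v)$ in the real coordinates of $(w,v)$,
of degree at most $3j$ and continuous in $g\in G_m$, with $a_0=\chi_\varpi(g)$, such that for
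every $N\ge1$
\begin{multline*}
\Pi_{\varpi,k}\Big(x+\frac w{\sqrt k},x+\frac v{\sqrt k}\Big)
=\Big(\frac k\pi\Big)^{n-d/2}\,\frac{2^{d/2}\dim V_\varpi}{\Veff(x)}\\
\cdot\bigg[\sum_{j=0}^{N-1}k^{-j/2}\int_{G_m}h_g^k\,e^{\Gamma(gw,v)}\,a_j(g;w,v)\,dg
+R_N\bigg],
\end{multline*}
where, for all $k\ge1$ and $\|w\|,\|v\|\le\delta\sqrt k$,
$$
|R_N|\le C_N\,k^{-N/2}\,r^{3N+d},\qquad r=1+\|w\|+\|v\|.
$$
If $G_m$ is finite and acts trivially on $T_mM$, in particular if $G_m$ is trivial, then
(\ref{eq:paoletti}) holds exactly as written.
\end{thm}

Some comments on the statement follow.

\begin{itemize}
\item For finite $G_m$ the integral is the average over $G_m$. If in addition $G_m$ fixes
$w_{\mathrm h}$ or $v_{\mathrm h}$, then $\Gamma(gw,v)=\Gamma(w,v)$, and the leading term is
that of (\ref{eq:paoletti}).

\item The remainder has Gaussian decay on large balls, up to a negligible error. Fix $p>0$ and
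$0<\eta<1/6$. For large $k$ and $\|w\|,\|v\|\le k^\eta$,
$$
|R_N|\le C\Big(k^{-N/2}\,r^{3N}\max_{g\in G_m}
e^{-\frac12\|gw_{\mathrm h}-v_{\mathrm h}\|^2-\|w_{\mathrm t}\|^2-\|v_{\mathrm t}\|^2}
+k^{-p}\Big).
$$
Indeed, $R_{N'}=O(k^{-p})$ for $N'$ large, and the terms with $N\le j<N'$ obey the first bound
because $r^3k^{-1/2}$ is bounded. A remark in \cite{pao} announces a bound without $r^{3N}$ and
$k^{-p}$; we do not claim that one.

\item The proof of the expansion uses only the smoothness of $\chi_\varpi$. If the first
argument is moved by $(g_0,h_0)\in G\times S^1$, the expansion therefore persists, with an
overall factor $h_0^k$ and with $a_0=\chi_\varpi(gg_0^{-1})$.
\end{itemize}

The proof in \cite{pao} averages the parametrix of \cite{bs} over $G\times S^1$. It localizes
with cut-offs that shrink with $k$, computes the lifted action to second order in an
equivariantly adjusted chart, and ends with complex stationary phase. Galasso \cite{gal} has
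extended this method to stabilizers of positive dimension, for bounded $w$ and $v$. Ma and Zhang
\cite{mz} obtain finer off-diagonal estimates at a regular value, on symplectic manifolds, by
analytic localization; Hsiao and Huang \cite{hh} treat CR manifolds with Fourier integral
operators. Ma and Zhang also observe that one can average the known expansion of $\Pi_k$ over
$G$, and they do so on the diagonal. Averaging is the basis of related results for tori
\cite{charles} and for circles \cite{zz}, \cite{ioos}.

We too average the expansion of $\Pi_k$. This expansion and the decay of $\Pi_k$ off the
diagonal, neither of which involves a group, are the only analytic results we quote. The
Gaussian integral at the end is the one in \cite{pao}. The further simplification lies in two
points.

First, we never compute the flow of $\xi_X$. The derivative of the phase along this flow
equals $-i\Phi^\xi$ on the diagonal, and is recovered to first order off the diagonal by
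polarization, as for a Berezin covariant symbol. Only the first order motion on $M$ enters, and
any Heisenberg chart will do (Lemma \ref{lem:phase}).

Second, we integrate over the orbit, with one fixed cut-off. The effective volume then appears
without a Jacobian computation, and stabilizers of all dimensions are treated alike. The
triangle inequality supplies a Gaussian majorant, so that the classical Laplace method reduces
to one application of Taylor's formula in $k^{-1/2}$ (Lemma \ref{lem:taylor}).

\section{Examples}

The first example is the flat model, which contains the one explicit integral that we need.

\begin{exmp}\label{ex:model}
The level-one Szeg\H{o} kernel of the reduced Heisenberg group $\mathbb C^n\times S^1$ is
$e^{i(\theta-\theta')+\psi_2(z,z')}$, up to a constant \cite{bsz}. An isotropic subspace
$W\subseteq\mathbb C^n$ of dimension $d$ acts by
$s\cdot(z,\theta)=(z+s,\,\theta-\omega(s,z))$. At the pair $\big(s\cdot(w,0),(v,0)\big)$ the
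exponent is the quadratic form
\begin{equation}\label{eq:q}
q(s,w,v)=\psi_2(w,v)+H(s,v)-H(w,s)-\tfrac12\|s\|^2 .
\end{equation}
We claim that, for every polynomial $p$,
\begin{equation}\label{eq:gauss}
\int_Wp(s,w,v)\,e^{q(s,w,v)}\,ds=(2\pi)^{d/2}\,e^{\Gamma(w,v)}\,\widetilde p(w,v),
\end{equation}
where $\widetilde p$ is a polynomial depending linearly on $p$, with
$\deg\widetilde p\le\deg p$ and $\widetilde 1=1$.

Choose unitary coordinates with $W=\mathbb R^d\times\{0\}$, and write $w=(w',w_{\mathrm h})$,
$v=(v',v_{\mathrm h})$. Then $H(s,v)-H(w,s)=s\cdot\zeta$, where $\zeta=\overline{v'}-w'$ and
the dot is complex bilinear. We have
$$
\int_{\mathbb R^d}p(s)\,e^{s\cdot\zeta-\|s\|^2/2}\,ds
=e^{\zeta\cdot\zeta/2}\int_{\mathbb R^d}p(s+\zeta)\,e^{-\|s\|^2/2}\,ds,
$$
since both sides are entire in $\zeta$ and they agree for real $\zeta$. The last integral
defines $(2\pi)^{d/2}\,\widetilde p$. The total exponent is
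$$
\psi_2(w,v)+\tfrac12\,\zeta\cdot\zeta=\psi_2(w_{\mathrm h},v_{\mathrm h})
+\tfrac12\big(w'\cdot w'-\|w'\|^2\big)
+\tfrac12\big(\overline{v'\cdot v'}-\|v'\|^2\big).
$$
Since $w_{\mathrm v}=\Re w'$ and $w_{\mathrm t}=i\,\Im w'$, the middle term equals
$-\|w_{\mathrm t}\|^2+i\,\omega(w_{\mathrm v},w_{\mathrm t})$. The last term is the conjugate
expression in $v$. The sum is thus $\Gamma(w,v)$, which proves (\ref{eq:gauss}).
\end{exmp}

The second example shows that the isotropy action cannot be left out.

\begin{exmp}\label{ex:isotropy}
Take $M=\mathbb P^2$ with the hyperplane bundle, and let $G=S^1$ act on $X=S^5$ by
$t\cdot Z=(t^2Z_0,\,t^{-2}Z_1,\,tZ_2)$. The critical points of $\Phi$ are the three fixed
points. No weight vanishes, so $0$ is a regular value.

At $x=(1,1,0)/\sqrt2$ we have $\Phi(m)=0$, $G_m=\{t:t^4=1\}$ and $h_t=t^2$. For the trivial
representation $\varpi=0$ and even $k$, therefore, $A_{0,k}(x)$ is a nonzero constant. The frame
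$$
\sigma(z)=\Big(\frac{1+z_1}{\sqrt2},\frac{1-z_1}{\sqrt2},z_2\Big),\qquad
\|\sigma(z)\|^2=1+\|z\|^2,
$$
defines a Heisenberg chart, in which $w=(0,1)$ is horizontal. The element $t=-1$ exchanges the
points $x\pm w/\sqrt k$. Hence $\Pi_{0,k}(x\pm w/\sqrt k,\,x+w/\sqrt k)$ does not depend on the
sign, whereas (\ref{eq:paoletti}) would make the ratio of the two values tend to $e^{-2}$.
Theorem \ref{thm:main} gives the factor $\frac14\sum_{t^4=1}e^{\pm\bar t-1}$ for even $k$,
which is the same for both signs.
\end{exmp}

\section{Preliminaries}\label{sec:prelim}

The symbol $O_j$ will stand for a smooth quantity vanishing to order at least $j$ at the
origin, jointly in its vector variables.

A Heisenberg chart at $x$ \cite{sz} is built from two choices. One is a system of holomorphic
coordinates $z$ centered at $m$, identifying $T_mM$ unitarily with $\mathbb C^n$. The other is
a local holomorphic frame $\sigma$ of $L^*$ with $\sigma(m)=x$ and
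$\varphi:=\log\|\sigma\|^2=\|z\|^2+O_3$. The chart is
$\rho(z,\theta)=e^{i\theta}\sigma(z)/\|\sigma(z)\|$, and $x+z=\rho(z,0)$. We identify points of
$M$ near $m$ with their coordinates. In this chart,
\begin{equation}\label{eq:alpha}
\alpha=d\theta+\Im\,\partial\varphi=d\theta+\Im(\bar z\cdot dz)+O_2 .
\end{equation}

Here are the two facts that we quote. Part (i) is \cite[Theorem 1]{mm}. Part (ii) is
\cite[Theorem 3.1]{bbs}, written on $X$; the proof given there does not use the parametrix of
\cite{bs}.

\begin{prop}\label{prop:input}
\emph{(i)} There are $C,c>0$ such that, for all $y,y'\in X$ and $k\ge1$,
$$
|\Pi_k(y,y')|\le C\,k^n\,e^{-c\sqrt k\,\dist(\pi(y),\pi(y'))}.
$$
\emph{(ii)} On a neighbourhood of $(0,0)$ there are smooth functions $\psi(z,z')$ and
$b_l(z,z')$, $l\ge0$, with the following properties. We have $b_0(0,0)=1$ and
$\psi(z,z)=\varphi(z)$, while $\bar\partial_z\psi$ and $\partial_{z'}\psi$ vanish to infinite
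order on $z=z'$. For $y=\rho(z,\theta)$ and $y'=\rho(z',\theta')$, put
$$
\Psi(y,y')=i(\theta-\theta')+\psi(z,z')-\tfrac12\varphi(z)-\tfrac12\varphi(z').
$$
Then for every $K$, uniformly on this neighbourhood,
$$
\Pi_k(y,y')=\Big(\frac k\pi\Big)^n
\Big[e^{k\Psi(y,y')}\sum_{l<K}b_l(z,z')\,k^{-l}+O(k^{-K})\Big].
$$
\end{prop}

At a point of the diagonal, the Taylor series of $\psi$ is that of $\varphi$ with $\bar z$
replaced by $\bar z'$. On a smaller neighbourhood, this gives
\begin{align}
\Psi(y,y')&=i(\theta-\theta')+\psi_2(z,z')+O_3,\label{eq:Psi-a}\\
d_y\Psi(y,y')\big|_{y'=y}&=i\,d\theta+\partial\varphi-\tfrac12\,d\varphi=i\alpha,
\label{eq:Psi-b}\\
\Re\Psi(y,y')&\le-c\,\dist(z,z')^2\qquad(c>0).\label{eq:Psi-c}
\end{align}
For (\ref{eq:Psi-c}), note that $-2\,\Re\Psi$ is the Levi form of $\varphi$ at $z'$ evaluated
on $z-z'$, up to $O(\|z-z'\|^3)$.

\section{Proof of Theorem \ref{thm:main}}

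The character formula for isotypical projectors gives
\begin{equation}\label{eq:average}
\Pi_{\varpi,k}(y,y')=\dim V_\varpi\int_G\chi_\varpi(\gamma)\,
\Pi_k\big(\mu_\gamma(y),y'\big)\,d\gamma .
\end{equation}
Choose a linear map $s\mapsto\xi_s$ from $W$ to $\mathfrak g$ with $(\xi_s)_M(m)=s$, and set
$\gamma_s=\exp\xi_s$. Then $s\mapsto\mu_{\gamma_s}(m)$ is a chart of the orbit near $m$, whose
differential at $0$ is the identity. For $g\in G_m$, define
$$
S_g(s,z,z')=\Psi\big(h_g^{-1}\,\mu_{\gamma_sg}(x+z),\,x+z'\big).
$$
Both arguments of $\Psi$ equal $x$ at the origin. As $G_m$ is compact, there is $\delta_0>0$
such that $S_g$ is smooth for $\|s\|,\|z\|,\|z'\|\le\delta_0$, with each derivative bounded
uniformly in $g$. We take $\delta_0$ so small that, in this range, the chart of the orbit and
the formulas of \S\ref{sec:prelim} are valid, $\dist(\mu_{\gamma_s}(m),m)\ge\|s\|/2$, and
$\dist(z,m)\le2\|z\|$.

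\begin{lem}\label{lem:phase}
With $q$ as in (\ref{eq:q}), we have $S_g(s,z,z')=q(s,gz,z')+O_3$.
\end{lem}

\begin{proof}
Suppose first that $s=0$. Write $h_g^{-1}\mu_g(x+z)=\rho\big(gz+O_2,\vartheta(z)\big)$, where
$\vartheta(0)=0$. Since $h_g^{-1}\mu_g$ preserves $\alpha$ and $g$ is unitary, (\ref{eq:alpha})
gives $d\vartheta=O_2$. Thus $\vartheta=O_3$, and (\ref{eq:Psi-a}) yields
$S_g(0,z,z')=\psi_2(gz,z')+O_3$.

Next let $D_s(z,z')$ be the derivative of $\Psi(y,y')$ along $(\xi_s)_X$ in the variable $y$.
It is linear in $s$. It does not depend on $\theta$ or $\theta'$, because $G$ commutes with the
circle. By (\ref{eq:Psi-b}), (\ref{eq:moment}) and $\Phi(m)=0$,
$$
D_s(z,z)=-i\,\Phi^{\xi_s}(z)=-2i\,\omega(s,z)+O_3=H(s,z)-H(z,s)+O_3 .
$$
At $x$ we have $d\theta=\alpha$ and $\alpha((\xi_s)_X)=0$, so $(\xi_s)_X$ has components
$(s,0)$ there. Hence (\ref{eq:Psi-a}) gives $D_s(0,z')=H(s,z')+O_3$. A real-linear function of
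$(z,z')$ is determined by its restrictions to $z=z'$ and to $z=0$. Therefore
$$
D_s(z,z')=H(s,z')-H(z,s)+O_3 .
$$
Since $\mu_{\gamma_{\tau s}g}(z)=gz+\tau s+O_2$, we conclude that
\begin{align*}
S_g(s,z,z')-S_g(0,z,z')&=\int_0^1D_s\big(gz+\tau s+O_2,\,z'\big)\,d\tau\\
&=H(s,z')-H(gz,s)-\tfrac12\|s\|^2+O_3 .\qedhere
\end{align*}
\end{proof}

We now localize (\ref{eq:average}). The map $\gamma\mapsto\mu_\gamma(m)$ carries Haar measure
to the invariant probability measure of the orbit, which is Riemannian volume divided by
$\Veff(x)$. We may thus integrate first over the cosets $\gamma G_m$ and then over the orbit.
Fix a smooth function $\beta$ on the orbit, equal to $1$ near $m$ and supported in the image of
$\{\|s\|<\delta_0\}$. In our chart, $\beta$ times the Riemannian volume is $\kappa(s)\,ds$,
where $\kappa$ is smooth and compactly supported, and $\kappa(0)=1$.

As $G$ acts by isometries, the triangle inequality gives
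\begin{equation}\label{eq:triangle}
\dist\big(\mu_\gamma(z),z'\big)\ge\dist\big(\mu_\gamma(m),m\big)-2\|z\|-2\|z'\|.
\end{equation}
Choose $\delta\le\delta_0$ so that the right side has a positive lower bound when
$\|z\|,\|z'\|\le\delta$ and $\mu_\gamma(m)\in\mathrm{supp}(1-\beta)$. By Proposition
\ref{prop:input}(i), the part of (\ref{eq:average}) weighted by $1-\beta$ is then uniformly
$O(k^{-\infty})$ at $(x+z,x+z')$.

In the remaining part $\gamma=\gamma_sg$. We extract the factor $h_g^k$ and insert Proposition
\ref{prop:input}(ii) with $K=N+d$. The phase is $S_g$, and the amplitudes are
$$
B_{g,l}(s,z,z')=\kappa(s)\,\chi_\varpi(\gamma_sg)\,b_l\big(\mu_{\gamma_sg}(z),z'\big).
$$
Put $\epsilon=k^{-1/2}$, $z=\epsilon w$, $z'=\epsilon v$, and replace $s$ by $\epsilon s$.
Writing $u=(s,w,v)$, we obtain, uniformly for $\|w\|,\|v\|\le\delta/\epsilon$,
\begin{multline}\label{eq:rescaled}
\Pi_{\varpi,k}(x+\epsilon w,x+\epsilon v)\\
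=\frac{k^{n-d/2}}{\pi^n}\,\frac{\dim V_\varpi}{\Veff(x)}
\bigg[\int_{G_m}h_g^k\int_Wf_g(\epsilon,u)\,ds\,dg+O(\epsilon^N)\bigg],
\end{multline}
where
$$
f_g(t,u)=e^{S_g(tu)/t^2}\sum_{l<K}t^{2l}\,B_{g,l}(tu)
$$
is understood to be zero when $\|ts\|\ge\delta_0$.

\begin{lem}\label{lem:taylor}
Let $\|w\|,\|v\|\le\delta/\epsilon$. The function $t\mapsto f_g(t,u)$ extends smoothly to
$[0,\epsilon]$. Its $j$-th Taylor coefficient at $0$ is $p_j(g;u)\,e^{q(s,gw,v)}$, where $p_j$
is a polynomial in $u$ of degree at most $3j$, continuous in $g$, and $p_0=\chi_\varpi(g)$.
Moreover,
$$
\int_W\big|\partial_t^Nf_g(t,u)\big|\,ds\le C_N\,r^{3N+d}\qquad(0\le t\le\epsilon),
$$
with $C_N$ independent of $t$, $k$, $g$, $w$ and $v$.
\end{lem}

\begin{proof}
We may assume that $\|ts\|<\delta_0$, since $f_g$ vanishes near every other point. By Lemma
\ref{lem:phase}, $S_g$ and its differential vanish at the origin. Hence
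$$
F(t,u):=\frac{S_g(tu)}{t^2}=\int_0^1(1-\tau)\,S_g''(\tau tu)(u,u)\,d\tau
$$
is smooth up to $t=0$, and $F(0,u)=q(s,gw,v)$. The derivative $\partial_t^jF$ is
$O(\|u\|^{j+2})$, and at $t=0$ it is a homogeneous polynomial of degree $j+2$. The same holds
for $\partial_t^j\big[B_{g,l}(tu)\big]$, with $j$ in place of $j+2$. Each differentiation of
$f_g$ therefore raises the degree in $u$ by at most three. This proves the assertion on the
Taylor coefficients, and also the bound
$$
|\partial_t^Nf_g|\le C\,(r+\|s\|)^{3N}\,e^{\Re F}.
$$
By (\ref{eq:Psi-c}) and (\ref{eq:triangle}),
$$
\Re F\le-c\,\max\big\{0,\ \|s\|/2-2r\big\}^2 .
$$
The ball $\|s\|\le8r$ thus contributes $O(r^{3N+d})$ to the integral. Outside this ball the
integrand is $O\big(\|s\|^{3N}e^{-c\|s\|^2/16}\big)$, which contributes $O(1)$.
\end{proof}

Apply Taylor's formula with integral remainder to $f_g(\cdot,u)$ on $[0,\epsilon]$, and
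integrate over $W$. By Lemma \ref{lem:taylor} and (\ref{eq:gauss}),
$$
\int_Wf_g(\epsilon,u)\,ds
=(2\pi)^{d/2}\,e^{\Gamma(gw,v)}\sum_{j<N}a_j(g;w,v)\,\epsilon^j
+O\big(\epsilon^Nr^{3N+d}\big),
$$
where $a_j$ is a polynomial of degree at most $3j$ and $a_0=\chi_\varpi(g)$. Only the
$B_{g,l}$ with $2l\le j$ enter $a_j$, so $a_j$ does not depend on $N$. Substituting in
(\ref{eq:rescaled}), and using
$k^{n-d/2}\,\pi^{-n}\,(2\pi)^{d/2}=2^{d/2}\,(k/\pi)^{n-d/2}$, we get the expansion of Theorem
\ref{thm:main} with its remainder estimate.

Suppose finally that $G_m$ is finite and acts trivially on $T_mM$. Since it acts by isometries
and $M$ is connected, it acts trivially on $M$. It is then the kernel of the action, hence a
finite normal subgroup of the connected group $G$, hence central. Each $g\in G_m$ acts on $L^*$
as multiplication by a holomorphic function on $M$, necessarily the constant $h_g$. Thus
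$S_g=S_e$, where $e$ is the unit of $G$. By Schur's lemma,
$\chi_\varpi(\gamma g)=\chi_\varpi(\gamma)\,\chi_\varpi(g)/\dim V_\varpi$. It follows that
$$
a_j(g;w,v)=\chi_\varpi(g)\,\frac{a_j(e;w,v)}{\dim V_\varpi}.
$$
The average over $G_m$ now factors out of the expansion. This gives (\ref{eq:paoletti}), with
$a_{\varpi j}(x,w,v)=a_j(e;w,v)/\dim V_\varpi$, and completes the proof.\qed

\end{document}
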